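\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ds}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\KN}{\mathbin{\bar\wedge}}
\newcommand{\Kmin}{K_{\min}}
\newcommand{\Kmax}{K_{\max}}
\newcommand{\Wedge}{\Lambda}
\begin{document}

\title[Contact metrics and quarter-pinching]
{Curvature of contact metrics,\\ Blair's conjecture, and quarter-pinching}
\author{Claude}
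\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which algebraic curvature tensors occur at a point of a contact
metric manifold, and apply this to Blair's conjecture on nonpositive
curvature. In dimension at least five, we find at every point a complex
$2$-plane whose complex sectional curvature is $1$. This proves the
conjecture, with no compactness or completeness assumption, for metrics with
nonpositive curvature operator and for quarter-pinched metrics. We obtain the
sharp pointwise inequality $4\Kmax-\Kmin\geq3$, and show that contact metrics
of $\delta$-pinched negative curvature exist locally if and only if
$\delta<1/4$.
\end{abstract}

\maketitle

\section*{Introduction}

A contact form $\eta$ on a manifold of dimension $2n+1$ has many associated
Riemannian metrics, one for each compatible almost complex structure on
$\ker\eta$. Despite this freedom, such metrics seem to resist negative
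curvature. Blair~\cite{Blair76} showed that they cannot be flat if $n\geq2$,
and Olszak~\cite{Olszak79} that if $n\geq 2$ and the curvature is constant,
then it is $1$. Blair conjectured that a contact metric of nonpositive
sectional curvature must be flat, and hence three dimensional
(see~\cite{Blair,EKM,Krouglov}).

The evidence known to us in higher dimensions concerns metrics with a great
deal of symmetry. The conjecture holds for locally symmetric spaces, by the
classification of Boeckx and Cho~\cite{BC}, and for simply connected
homogeneous contact metric manifolds, by work of Lotta~\cite{Lotta}. In
dimension three, Krouglov~\cite{Krouglov} proved it for a class of contact
structures on closed manifolds, but also found a local counterexample. The
theorems of Blair and Olszak, however, are local, and they fail or become
much harder to reach in dimension three. It is therefore natural to ask how
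much negative curvature is ruled out by local considerations when $n\geq2$,
and in particular how closely a contact metric can be pinched.

We answer this question completely. Our approach is to look at complex,
rather than real, tangent planes. Together with the Reeb field, the $(1,0)$
vectors of the almost CR structure span a complex distribution $\cE$ of rank
$n+1$ and corank $n$. The curvature of a plane in $\cE$ falls short of $1$ by
the squared norm of the Frobenius tensor of $\cE$ on that plane. This is the
form taken on the Riemannian cone by an identity of Gray~\cite{Gray} for
almost K\"ahler metrics. We make two observations about it. First, the
vanishing of the Frobenius tensor imposes $n$ linear conditions on a
grassmannian of dimension $2n-2$, and these have a solution as soon as
$n\geq2$. Secondly, the identity is the \emph{only} constraint on the
curvature tensor at a point.

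Section~\ref{s:curv} fixes conventions and derives the identity. In
Section~\ref{s:obstr} we draw the consequences of the first observation.
Theorem~\ref{t:plane} states that, for $n\geq2$, each point carries a complex
plane of curvature $1$, and that the curvature operator has at least
$\binom n2$ eigenvalues greater than or equal to $1$. Hence Blair's conjecture
holds in these dimensions for nonpositive complex sectional curvature. We pass
to real planes using Berger's inequality~\cite{Berger}, as Hern\'andez
\cite{Hernandez} and Yau and Zheng~\cite{YZ} did in K\"ahler geometry. We find
that the extreme sectional curvatures at any point satisfy
\[
4\Kmax-\Kmin\geq3,
\]
which excludes quarter-pinched nonpositive curvature, even at a single point.

Section~\ref{s:real} is concerned with the second observation.
Theorem~\ref{t:real} characterizes the curvature tensors of contact metrics,
in the spirit of the realization theorems for other geometries
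in~\cite{BGN}. We deduce in Theorem~\ref{t:pinch} that the above inequality is
optimal for every value of $\Kmax\leq1$, so that $1/4$ is the exact threshold
for local pinching in every dimension $2n+1\geq5$. Theorem~\ref{t:iso} gives
the corresponding answer for isotropic curvature: it can be negative in
dimensions five and seven, but in no higher dimension.

Our examples live on small balls. They show that Blair's conjecture needs a
global hypothesis once the pinching is weaker than $1/4$, but we prove nothing
about closed or complete manifolds in that range.

\section{Curvature of contact metrics}\label{s:curv}

\subsection{Complex sectional curvature}

For a Riemannian metric $g$ we set $R(X,Y,Z,W)=g(R_{X,Y}Z,W)$, where
$R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Thus orthonormal vectors $X,Y$
span a plane of curvature $K(X,Y)=R(X,Y,Y,X)$, and the unit sphere has
curvature tensor
\[
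R_1(X,Y,Z,W)=g(X,W)g(Y,Z)-g(X,Z)g(Y,W).
\]
We write $\Kmin$ and $\Kmax$ for the least and greatest sectional curvature at
a given point.

All tensors are extended complex multilinearly, and $\ip{Z,W}=g(Z,\bar W)$ is
the hermitian product. The \emph{curvature operator} is the hermitian
endomorphism $\cR$ of complex bivectors given by
\[
\ip{\cR(Z\wedge W),Z'\wedge W'}=R(Z,W,\bar W',\bar Z'),
\]
where the product on bivectors is normalized so that $R_1$ yields the
identity.

\begin{defn}
The \emph{complex sectional curvature} of a complex $2$-plane $\Pi$ with
unitary basis $Z,W$ is $K^\C(\Pi)=\ip{\cR(Z\wedge W),Z\wedge W}$. The plane is
\emph{isotropic} if $g$ vanishes identically on it, and the restriction of
$K^\C$ to such planes is the \emph{isotropic curvature}.
\end{defn}

If $\cR\leq0$ then $K^\C\leq0$, and if $K^\C\leq 0$ then $K\leq0$. The
following partial converse is standard, cf.~\cite{Hernandez,YZ}.

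\begin{lemma}\label{l:berger}
In dimension at least four, $K^\C\leq\frac13(4\Kmax-\Kmin)$.
\end{lemma}
\begin{proof}
By the Takagi factorization of the symmetric form $g|_\Pi$, any plane $\Pi$
has a unitary basis $Z,W$ with $g(Z,W)=0$ and $g(Z,Z)$, $g(W,W)$ real. Then
\[
Z=x_1e_1+ix_2e_2,\qquad W=x_3e_3+ix_4e_4,
\]
with $e_1,\ldots,e_4$ orthonormal and real, and $x_1^2+x_2^2=x_3^2+x_4^2=1$.
Expanding, and using the Bianchi identity, we obtain
\[
K^\C(\Pi)=\sum_{j=1,2}\,\sum_{k=3,4}x_j^2x_k^2\,K(e_j,e_k)
+2x_1x_2x_3x_4\,R(e_1,e_2,e_3,e_4).
\]
The sum is at most $\Kmax$, and $|2x_1x_2x_3x_4|\leq\frac12$. We conclude by
Berger's inequality $|R(e_1,e_2,e_3,e_4)|\leq\frac23(\Kmax-\Kmin)$
\cite{Berger}.
\end{proof}

\subsection{Contact metrics and their Frobenius tensor}

\begin{defn}
A \emph{contact metric manifold} is a $(2n+1)$-manifold $M$ with a contact
form $\eta$, an almost complex structure $J$ on $\Ds=\ker\eta$, and a
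Riemannian metric $g$, such that the Reeb field $\xi$ is a unit normal to
$\Ds$ and
\[
\tfrac12 d\eta(X,Y)=g(JX,Y)\qquad\text{for all }X,Y\in\Ds.
\]
\end{defn}

Here $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. This is the usual
normalization~\cite{Blair}, in which the standard structure on $S^{2n+1}$ has
curvature $1$. We do not assume that $J$ is integrable.

Let $\Ds^{1,0}$ and $\Ds^{0,1}$ be the $\pm i$ eigenbundles of $J$, and put
\[
\cE=\Ds^{1,0}\oplus\C\xi,\qquad\text{so that}\qquad
TM\otimes\C=\cE\oplus\Ds^{0,1}.
\]
The \emph{Frobenius tensor} is the bundle map
$\cN\colon\Wedge^2\cE\to\Ds^{0,1}$ for which $\cN(Z,W)$ is the
$\Ds^{0,1}$-component of $[Z,W]$, for any sections $Z,W$ of $\cE$. Its
restriction to $\Wedge^2\Ds^{1,0}$ is the Nijenhuis tensor of $(\Ds,J)$, up to
a constant, while $\cN(\xi,\cdot)$ measures $\mathcal L_\xi J$. It vanishes
identically precisely when the structure is Sasakian.

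\begin{prop}\label{p:identity}
On any contact metric manifold,
\begin{equation}\label{eq:cyclic}
g(\cN(Z,W),U)+g(\cN(W,U),Z)+g(\cN(U,Z),W)=0
\end{equation}
for all $Z,W,U\in\cE$, and
\begin{equation}\label{eq:main}
\ip{\cR\sigma,\sigma'}=\ip{\sigma,\sigma'}-\ip{\cN\sigma,\cN\sigma'}
\end{equation}
for all $\sigma,\sigma'\in\Wedge^2\cE$.
\end{prop}

Formulae of this kind are familiar in contact metric
geometry~\cite{Blair,Olszak79}. As the precise form of~\eqref{eq:main} matters
here, we derive it from the cone.

\subsection{The almost K\"ahler cone}

The next lemma is due to Gray~\cite{Gray}.

\begin{lemma}\label{l:gray}
Let $(\hat g,J,\omega)$ be almost K\"ahler, with curvature $\hat R$, and set
$N(Z,W)=[Z,W]^{0,1}$ for vector fields $Z,W$ of type $(1,0)$. Then the cyclic
sum of $\hat g(N(Z,W),U)$ over $(1,0)$ vectors $Z,W,U$ vanishes, and
\[
\hat R(Z,W,\bar W',\bar Z')=-\hat g\bigl(N(Z,W),\overline{N(Z',W')}\bigr)
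\]
for all $(1,0)$ vectors $Z,W,Z',W'$.
\end{lemma}
\begin{proof}
For $W,U$ of type $(1,0)$ and $X$ arbitrary, let
$b(X,W,U)=\hat g(\nabla_XW,U)$, which is tensorial and skew in $W,U$. Since
$\omega=\hat g(J\cdot,\cdot)$, we have
\[
(\nabla_X\omega)(W,U)=2i\,b(X,W,U),\qquad(\nabla_X\omega)(W,\bar U)=0.
\]
Hence $d\omega(\bar Z,W,U)=0$ gives $b(\bar Z,W,U)=0$, which means that
$\nabla_{\bar Z}$ preserves vector fields of type $(1,0)$. Likewise
$d\omega(Z,W,U)=0$ says that the cyclic sum of $b(Z,W,U)$ vanishes, so that
\begin{equation}\label{eq:b}
\hat g(N(Z,W),U)=b(Z,W,U)-b(W,Z,U)=-b(U,Z,W).
\end{equation}
This proves the first claim.

For the second, note that $\nabla_{\bar W'}\nabla_{\bar Z'}Z$ and
$\nabla_{\bar Z'}\nabla_{\bar W'}Z$ have type $(1,0)$, and so pair to zero
with $W$. Therefore
\[
\hat R(Z,W,\bar W',\bar Z')=\hat R(\bar W',\bar Z',Z,W)
=-b([\bar W',\bar Z'],Z,W).
\]
Only the $(1,0)$ part of $[\bar W',\bar Z']$ contributes. This part is
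$-\overline{N(Z',W')}$, and the result follows from~\eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{p:identity}}]
On $M\times\R^+$, let $\hat g=dr^2+r^2g$, and extend $J$ by
$J(r\partial_r)=\xi$. Then $\hat g(J\cdot,\cdot)=\frac12d(r^2\eta)$, so the
cone is almost K\"ahler. Its $(1,0)$ vectors are spanned by $\Ds^{1,0}$ and
$\zeta=\xi+ir\partial_r$, and they project isomorphically onto $\cE$.

If $Z,W$ are sections of $\Ds^{1,0}$ over $M$, then $[Z,W]$ lies in
$\Ds\otimes\C$ because $d\eta(Z,W)=0$. So does $[\zeta,Z]=[\xi,Z]$, because
$\mathcal L_\xi\eta=0$. Thus $N$ takes values in $\Ds^{0,1}$, and the
projection identifies it with $\cN$. Finally, along $r=1$, the curvature of a
Riemannian cone is the pullback of $R-R_1$. Both formulae now follow from
Lemma~\ref{l:gray}.
\end{proof}

\section{Obstructions in dimension at least five}\label{s:obstr}

\subsection{Planes of curvature one}

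\begin{thm}\label{t:plane}
Let $M$ be a contact metric manifold of dimension $2n+1\geq5$. Then the
following hold at every point.
\begin{enumerate}
\item There is a complex $2$-plane $\Pi\subseteq\cE$ with $K^\C(\Pi)=1$. If
$n\geq4$, it may be chosen to be isotropic.
\item The curvature operator has at least $\binom n2$ eigenvalues $\geq1$,
counted with multiplicity.
\item $\Kmin\leq1$ and $4\Kmax-\Kmin\geq3$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The grassmannian of $2$-planes in $\cE$ is a closed subvariety of
$\mathrm P(\Wedge^2\cE)$ of dimension $2n-2$. The linear subspace
$\mathrm P(\ker\cN)$ has codimension at most $n$, since $\Ds^{0,1}$ has rank
$n$. As $2n-2\geq n$, the two meet. By~\eqref{eq:main}, a plane in the
intersection has $K^\C=1$. If $n\geq4$, the same argument applies to the
grassmannian of planes in $\Ds^{1,0}$, whose dimension is $2n-4\geq n$, and
all such planes are isotropic.

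(ii) The kernel of $\cN$ has dimension at least $\binom{n+1}2-n=\binom n2$,
and $\ip{\cR\sigma,\sigma}=|\sigma|^2$ on it. Now apply the min-max principle.

(iii) For a unit vector $X\in\Ds$, the plane spanned by $\xi$ and $X-iJX$ has
$K^\C=\frac12\bigl(K(\xi,X)+K(\xi,JX)\bigr)$, and this is at most $1$
by~\eqref{eq:main}. The second inequality follows from (i) and
Lemma~\ref{l:berger}.
\end{proof}

\begin{ex}
The standard contact metric on the unit tangent bundle of $\R^{n+1}$ is the
product of $\R^{n+1}$ with an $n$-sphere of curvature $4$ \cite{Blair}. Its
curvature operator has exactly $\binom n2$ nonzero eigenvalues, so the count
in (ii) cannot be improved.
\end{ex}

\subsection{Consequences for Blair's conjecture}

For $0<\delta\leq1$, we say that the curvature is \emph{nonpositive and
$\delta$-pinched} at a point if $-A\leq K\leq-\delta A$ there for some
$A\geq0$. If $\delta\geq1/4$, this forces $4\Kmax-\Kmin\leq0$. Thus
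Theorem~\ref{t:plane} has the following consequence.

\begin{cor}\label{c:blair}
A contact metric manifold of dimension at least five has no point at which
\begin{enumerate}
\item the curvature operator is nonpositive\textup; or
\item the complex sectional curvature is nonpositive\textup; or
\item the sectional curvature is nonpositive and $\frac14$-pinched.
\end{enumerate}
\end{cor}

\begin{rem}
This contains Blair's theorem on flat metrics. It also contains the
nonpositively curved case of~\cite{BC}, because locally symmetric spaces with
$K\leq0$ have $\cR\leq0$. Olszak's theorem follows as well: if $R=cR_1$, then
$c=1$ by Theorem~\ref{t:plane}(i), whence $\cN=0$ by~\eqref{eq:main}.
\end{rem}

\section{Prescribing the curvature at a point}\label{s:real}

In this section $n\geq1$, and $V=\C^n\oplus\R\xi$ carries its standard inner
product $g$. We write $\Ds=\C^n$, with its standard complex structure $J$, and
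define $\Ds^{1,0}$ and $\cE$ in $V\otimes\C$ as before. Each tangent space of
a contact metric manifold is isomorphic to $(V,g,\xi,J)$.

\begin{thm}\label{t:real}
An algebraic curvature tensor $R$ on $V$ is the curvature of a contact metric
manifold at a point, under an isomorphism preserving $(g,\xi,J)$, if and only
if there is a linear map $\cN\colon\Wedge^2\cE\to\Ds^{0,1}$
satisfying~\eqref{eq:cyclic} and~\eqref{eq:main}.
\end{thm}

Necessity is Proposition~\ref{p:identity}. For sufficiency, we shall use the
first derivatives of $J$ to produce $\cN$, and its second derivatives to
correct the components of $R$ which do not appear in~\eqref{eq:main}.

\subsection{An algebraic lemma}

Let $\cC_0$ be the space of algebraic curvature tensors on $V$ which vanish on
$\cE\times\cE\times\bar\cE\times\bar\cE$. Let $\cS$ be the space of real
symmetric bilinear forms which vanish on $\cE\times\bar\cE$; these are the
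forms of type $(2,0)+(0,2)$ on $\Ds$, extended by zero on $\xi$. The
Kulkarni--Nomizu product of symmetric forms $a$ and $s$ is
\begin{align*}
(a\KN s)(X,Y,Z,W)&=a(X,W)s(Y,Z)+a(Y,Z)s(X,W)\\
&\quad-a(X,Z)s(Y,W)-a(Y,W)s(X,Z).
\end{align*}

\begin{lemma}\label{l:span}
$\cC_0$ is spanned by the tensors $a\KN s$ with $a\in S^2V^*$ and $s\in\cS$.
\end{lemma}
\begin{proof}
These tensors clearly lie in $\cC_0$. It thus suffices to show that a tensor
$R\in\cC_0$ orthogonal to all of them is zero.

Orthogonality means that $\sum R_{ijkl}a_{il}s_{jk}=0$ in an orthonormal
basis, and this extends to complex $a$ and to $s\in\cS\otimes\C$. For
$Z\in\Ds^{1,0}$, we may take $s=g(Z,\cdot)^2$, and we find that
$R(X,Z,Z,Y)=0$ for all $X,Y\in V\otimes\C$. Hence $R(X,Z,W,Y)$ is skew in
$Z,W\in\Ds^{1,0}$, and the Bianchi identity yields
\begin{equation}\label{eq:skew}
2R(X,Z,W,Y)=-R(Z,W,X,Y).
\end{equation}

If also $X\in\Ds^{1,0}$, then $R(X,Z,W,Y)$ is totally skew in $X,Z,W$, and so
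vanishes by the Bianchi identity. Thus the $2$-form $R(Z,W,\cdot,\cdot)$ has
$\Ds^{1,0}$ in its kernel. It also vanishes on $\bar\cE\times\bar\cE$, since
$R\in\cC_0$. As $V\otimes\C=\Ds^{1,0}\oplus\bar\cE$, it is zero.

By~\eqref{eq:skew}, $R$ therefore vanishes whenever two of its arguments lie
in $\Ds^{1,0}$. By conjugation, it vanishes whenever two lie in $\Ds^{0,1}$.
Up to symmetry, the only remaining components are $R(Z,\xi,\xi,\bar W)$ with
$Z,W\in\Ds^{1,0}$, and these are zero because $R\in\cC_0$.
\end{proof}

\subsection{Deformations of the Heisenberg group}

On $V$, with coordinates $z_\alpha=x_\alpha+iy_\alpha$ and $t$, consider the
contact form
\[
\eta=dt+\sum_\alpha(x_\alpha\,dy_\alpha-y_\alpha\,dx_\alpha).
\]
Its Reeb field is $\xi=\partial_t$, and its complexified kernel is spanned by
the vector fields
\[
Z_\alpha=\tfrac1{\sqrt2}\bigl((\partial_{x_\alpha}+y_\alpha\partial_t)
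-i(\partial_{y_\alpha}-x_\alpha\partial_t)\bigr)
\]
and their conjugates. The fields $\xi,Z_1,\ldots,Z_n$ commute, and
$d\eta(Z_\alpha,\bar Z_\beta)=2i\delta_{\alpha\beta}$.

Let $\mu$ be a smooth function with values in complex symmetric $n\times n$
matrices, such that $\mu(0)=0$, and set
\[
W_\alpha=Z_\alpha+\sum_\gamma\mu_{\alpha\gamma}\bar Z_\gamma.
\]
Then $d\eta(W_\alpha,W_\beta)=0$, while the matrix
$\frac1{2i}d\eta(W_\alpha,\bar W_\beta)$ equals $1-\mu\bar\mu$, which is
positive definite near $0$. Hence the $W_\alpha$ span the bundle $\Ds^{1,0}$
of a contact metric structure $(\eta,J_\mu,g_\mu)$ near $0$, which agrees with
$(g,\xi,J)$ at the origin.

\begin{proof}[Proof of Theorem~\textup{\ref{t:real}}]
Given $R$ and $\cN$, write
\[
\cN(\xi,Z_\beta)=\sum_\gamma\tau_{\beta\gamma}\bar Z_\gamma,\qquad
\cN(Z_\alpha,Z_\beta)=\sum_\gamma n_{\alpha\beta\gamma}\bar Z_\gamma.
\]
Condition~\eqref{eq:cyclic} says that $\tau$ is symmetric and that
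$n_{\alpha\beta\gamma}+n_{\beta\gamma\alpha}+n_{\gamma\alpha\beta}=0$. We
first take
\[
\mu_{\beta\gamma}=t\,\tau_{\beta\gamma}+\frac1{3\sqrt2}\sum_\alpha
(n_{\alpha\beta\gamma}+n_{\alpha\gamma\beta})\,z_\alpha.
\]
At the origin, $Z_\alpha=\sqrt2\,\partial_{z_\alpha}$, and so there
\begin{align*}
[\xi,W_\beta]&=\sum_\gamma\tau_{\beta\gamma}\bar Z_\gamma,\\
[W_\alpha,W_\beta]
&=\sum_\gamma(Z_\alpha\mu_{\beta\gamma}-Z_\beta\mu_{\alpha\gamma})\bar Z_\gamma
=\tfrac13\sum_\gamma(2n_{\alpha\beta\gamma}-n_{\gamma\alpha\beta}
-n_{\beta\gamma\alpha})\bar Z_\gamma
=\sum_\gamma n_{\alpha\beta\gamma}\bar Z_\gamma.
\end{align*}
Thus the Frobenius tensor of $(\eta,J_\mu,g_\mu)$ at $0$ is $\cN$. By
Proposition~\ref{p:identity}, the curvature $R^\mu$ of $g_\mu$ at $0$
satisfies~\eqref{eq:main} with the same $\cN$ as $R$ does. Hence
$R^\mu-R\in\cC_0$, and Lemma~\ref{l:span} gives
\[
R^\mu-R=\sum_ka_k\KN s_k,\qquad a_k\in S^2V^*,\quad s_k\in\cS.
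\]

Now $g_\mu(p)=G(p,\mu(p))$ for a smooth function $G$, which is determined by
\[
g_\mu(\xi,\cdot)=\eta,\qquad g_\mu(W_\alpha,W_\beta)=0,\qquad
g_\mu(W_\alpha,\bar W_\beta)=(1-\mu\bar\mu)_{\alpha\beta}.
\]
Differentiating these relations, we see that the derivative of $G(0,\cdot)$ at
$0$, in the direction of a symmetric matrix $\nu$, is the element $s\in\cS$
with $s(Z_\alpha,Z_\beta)=-2\nu_{\alpha\beta}$. Every element of $\cS$ arises
in this way. Let $\nu_k$ correspond to $s_k$, and put
$\tilde\mu(p)=\mu(p)+\sum_ka_k(p,p)\,\nu_k$. Then
\[
g_{\tilde\mu}(p)=g_\mu(p)+\sum_ka_k(p,p)\,s_k+O(|p|^3).
\]
In any coordinates, the curvature of a metric has the form
\[
R_{ijkl}=\tfrac12(\partial_i\partial_kg_{jl}+\partial_j\partial_lg_{ik}
-\partial_i\partial_lg_{jk}-\partial_j\partial_kg_{il})+\cdots,
\]
where the omitted terms depend only on the $1$-jet of the metric. It follows
that the curvature of $g_{\tilde\mu}$ at $0$ is $R^\mu-\sum_ka_k\KN s_k=R$.
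\end{proof}

\subsection{Optimality of quarter-pinching}

Let $\Phi=g(J\cdot,\cdot)$ on $\Ds$, extended by zero on $\xi$, and let
\[
R_\Phi(X,Y,Z,W)=\Phi(X,W)\Phi(Y,Z)-\Phi(X,Z)\Phi(Y,W)-2\Phi(X,Y)\Phi(Z,W).
\]
This is an algebraic curvature tensor, with sectional curvature
$3\Phi(X,Y)^2$. For $\sigma\in\Wedge^2\cE$, we write $\sigma_\Ds$ for its
component in the first summand of the orthogonal decomposition
\[
\Wedge^2\cE=\Wedge^2\Ds^{1,0}\oplus(\xi\wedge\Ds^{1,0}).
\]

\begin{prop}\label{p:model}
For every $\lambda\geq0$, the tensor
$R=(1-\lambda^2)R_1-\lambda^2R_\Phi$ is the curvature of a contact metric at a
point. It has $\Kmax=1-\lambda^2$ and $\Kmin=1-4\lambda^2$.
\end{prop}
\begin{proof}
The form $\Phi$ vanishes on $\cE\times\cE$, and
$\Phi(Z,\bar W)=i\ip{Z,W}$ for $Z,W\in\Ds^{1,0}$. So the hermitian form
induced by $R_\Phi$ on $\Wedge^2\cE$ is $-|\sigma_\Ds|^2$, and
\[
\ip{\cR\sigma,\sigma}=|\sigma|^2-\lambda^2|\sigma-\sigma_\Ds|^2.
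\]
Thus~\eqref{eq:main} holds with $\cN(\xi,Z_\alpha)=\lambda\bar Z_\alpha$ and
$\cN(Z_\alpha,Z_\beta)=0$. This map satisfies~\eqref{eq:cyclic}, so
Theorem~\ref{t:real} applies. The sectional curvature is
$1-\lambda^2-3\lambda^2\Phi(X,Y)^2$, and $\Phi(X,Y)^2$ ranges over $[0,1]$.
\end{proof}

Here $R-R_1$ is the curvature tensor of a complex hyperbolic space (flat if
$\lambda=0$), restricted to a real hyperplane. This explains the appearance of
the constant $1/4$.

\begin{thm}\label{t:pinch}
Let $n\geq2$.
\begin{enumerate}
\item Given real numbers $a\leq b$, there is a contact metric in dimension
$2n+1$ with $a\leq K\leq b$ at some point if and only if
$a\leq\min\{1,4b-3\}$.
\item Given $\delta\in(0,1]$, there is a contact metric manifold of dimension
$2n+1$ on which $-A\leq K\leq-\delta A$ for some constant $A>0$ if and only if
$\delta<1/4$.
\end{enumerate}
\end{thm}
\begin{proof}
In (i), necessity is Theorem~\ref{t:plane}(iii). For sufficiency, apply
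Proposition~\ref{p:model} with $\lambda=0$ if $b\geq1$, and with
$\lambda^2=1-b$ otherwise.

In (ii), necessity is Corollary~\ref{c:blair}. If $\delta<1/4$, choose
$\lambda>1$ so large that $(\lambda^2-1)/(4\lambda^2-1)>\delta$, and then
choose $A$ with $4\lambda^2-1<A<(\lambda^2-1)/\delta$. The metric of
Proposition~\ref{p:model} has $-A<K<-\delta A$ at the origin, and hence on a
ball around it.
\end{proof}

\begin{rem}
When $n=1$, the map $\cN(\xi,Z_1)=\lambda\bar Z_1$ realizes the tensor
$(1-\lambda^2)R_1$. So in dimension three, where negative local behaviour was
already found in~\cite{Krouglov}, every $\delta<1$ occurs. The difference
between the two cases is accounted for by the inequality $2n-2\geq n$.
\end{rem}

\subsection{Isotropic curvature}

We finish by showing that the restriction $n\geq4$ in
Theorem~\ref{t:plane}(i) is also needed.

\begin{thm}\label{t:iso}
Contact metrics of negative isotropic curvature exist locally in dimensions
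five and seven. In higher dimensions, the isotropic curvature of a contact
metric is not nonpositive at any point.
\end{thm}
\begin{proof}
The second statement is contained in Theorem~\ref{t:plane}(i). For the first,
fix $\kappa>\sqrt2$, and let $R=R_1-\kappa^2\,\pi^*R_1$, where
$\pi\colon V\to\Ds$ is the orthogonal projection. On $\Wedge^2\cE$, we have
\[
\ip{\cR\sigma,\sigma}=|\sigma|^2-\kappa^2|\sigma_\Ds|^2.
\]
Set $\cN(\xi,\cdot)=0$. If $n=2$, let $\cN(Z_1,Z_2)=\kappa\bar Z_1$. If $n=3$,
let $\cN(Z_\alpha,Z_\beta)=\kappa\,\epsilon^\gamma\bar Z_\gamma$ for each
cyclic permutation $(\alpha,\beta,\gamma)$ of $(1,2,3)$, where $\epsilon$ is a
primitive cube root of unity. In both cases
$|\cN\sigma|=\kappa|\sigma_\Ds|$, so~\eqref{eq:main} holds.
Condition~\eqref{eq:cyclic} is automatic for $n=2$, and reduces to
$1+\epsilon+\epsilon^2=0$ for $n=3$. Hence $R$ is realized, by
Theorem~\ref{t:real}.

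For a complex plane $\Pi$, let $\xi_\Pi$ be the orthogonal projection of $\xi$
onto $\Pi$. Then
\[
K^\C(\Pi)=1-\kappa^2\bigl(1-|\xi_\Pi|^2\bigr).
\]
If $\Pi$ is isotropic, it is orthogonal to $\bar\Pi$, and
$|\xi_\Pi|=|\xi_{\bar\Pi}|$ because $\xi$ is real. Therefore
$|\xi_\Pi|^2\leq\frac12$, and $K^\C(\Pi)\leq1-\frac12\kappa^2<0$. By
continuity, the isotropic curvature is negative near the origin.
\end{proof}

\end{document}
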